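\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{open}[theorem]{Open problem}

\newcommand\R{\mathbb R}
\newcommand\cH{\mathcal H}
\renewcommand\Im{\operatorname{Im}}
\newcommand\tr{\operatorname{tr}}

\begin{document}

\title{The exact limit of the stability method for negative correlation
in random forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kahn and Winkler conjectured that any two edges of a random spanning forest
are negatively correlated. Purbhoo showed that this would follow from the
existence of a certain matrix pencil and stability preserver, independent of
the graph. He constructed them for adjacent edges and left their existence
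for non-adjacent edges open. We prove that they do not exist. More precisely,
if the method may lose a factor $\Theta$, then it can be carried out if and
only if $\Theta\ge\frac43$. The obstruction is an explicit family of weights
on the partitions of four points. These weights also have the Lorentzian
property of Br\"and\'en and Huh.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Let $G$ be a finite graph with positive edge weights $y_g$. The weight of a
spanning forest is the product of the weights of its edges, and we choose a
spanning forest with probability proportional to its weight.

Fix two edges $e=ab$ and $f=cd$ with four distinct endpoints, and let
$S:=\{a,b,c,d\}$. For a set partition $\pi$ of $S$, let $t_\pi$ be the total
weight of the forests of $G-\{e,f\}$ whose components induce $\pi$ on $S$.
Let $K_4/\pi$ be the complete graph on $S$ with each block of $\pi$ identified
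to a point, and let $F_\pi$ be its forest generating polynomial, in the six
variables $y_{ab},\dots,y_{cd}$. Setting all variables except $y_e$ and $y_f$
equal to zero turns $F_\pi$ into
\[
1+\beta_\pi y_e+\gamma_\pi y_f+\alpha_\pi y_ey_f,
\qquad \alpha_\pi,\beta_\pi,\gamma_\pi\in\{0,1\}.
\]
The total weight of the forests of $G$ is thus
$Z+Z_ey_e+Z_fy_f+Z_{ef}y_ey_f$, where
\begin{equation}\label{Z}
Z:=\sum_\pi t_\pi,\quad Z_e:=\sum_\pi\beta_\pi t_\pi,\quad
Z_f:=\sum_\pi\gamma_\pi t_\pi,\quad Z_{ef}:=\sum_\pi\alpha_\pi t_\pi .
\end{equation}
The edges $e$ and $f$ are negatively correlated exactly when
\[
\rho(t):=\frac{Z\,Z_{ef}}{Z_e\,Z_f}\le1 .
\]

Negative correlation in all graphs was conjectured by Kahn \cite{K} and
Winkler; see \cite{GW,Pe}, and \cite{SW} for the weighted form. For unit
weights it is known for graphs with at most eight vertices \cite{GW} and for
complete graphs \cite{St,Gu}. Two general tools have been applied to the
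problem, and each yields a property of the numbers $t_\pi$.

The first tool is due to Br\"and\'en and Huh \cite{BH}. A homogeneous
polynomial of degree $n$ with non-negative coefficients is \emph{Lorentzian}
if its support is M-convex and each partial derivative of order $n-2$ is a
quadratic form with at most one positive eigenvalue. Their results show that
the homogenization of
\[
F_t:=\sum_\pi t_\pi F_\pi
\]
to a sufficiently large degree is Lorentzian, and that $\rho(t)\le2$.

The second tool is due to Purbhoo \cite{Pu}. A polynomial is \emph{stable} if
it is identically zero or has no zero with all variables in the open upper
half-plane. By a \emph{pencil} we mean a matrix $A(z)=\sum_{i=1}^kz_iA_i$,
where $k$ is arbitrary and the $A_i$ are positive semidefinite Hermitian
matrices of rank one, indexed by $S$. For a matrix $A$ indexed by $S$, let
$A[\pi]$ be the matrix indexed by the blocks of $\pi$ whose $(U,V)$ entry is
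$\sum_{i\in U,\,j\in V}A_{ij}$, and put
\[
D_\pi(A):=\det(I+A[\pi]),\qquad P_t(A):=\sum_\pi t_\pi D_\pi(A).
\]
Then $P_t(A(z))$ is stable for every pencil
\cite[Theorem 4.2 and Lemma 5.1]{Pu}.

Purbhoo proposed to deduce the conjecture from this fact by means of a single
object that does not depend on $G$. For $\Theta>0$, we define a
\emph{$\Theta$-certificate} to be a pencil $A(z)$ together with a linear map
$\Psi:\R[z]\to\R[y_e,y_f]$ having the following two properties.
\begin{enumerate}
\item[(I)] For every $\pi$, the polynomial $\Psi D_\pi(A(z))$ has the form
$p_0+p_ey_e+p_fy_f+p_{ef}y_ey_f$ with
\[
p_0\ge1,\qquad 0\le p_e\le\beta_\pi,\qquad 0\le p_f\le\gamma_\pi,\qquad
p_{ef}\ge\alpha_\pi/\Theta .
\]
\item[(II)] $\Psi$ maps every stable multiaffine polynomial with non-negative
coefficients and degree at most $4$ to a stable polynomial.
\end{enumerate}
For $\Theta=1$ these are the conditions (I) and (II) of
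\cite[Section 6]{Pu}, and by \cite[Lemma 6.1]{Pu} a $1$-certificate would
prove the conjecture. Purbhoo solved the corresponding conditions for adjacent
edges, which settles the conjecture in that case. For non-adjacent edges he
obtained the bound $\rho(t)\le\Theta$ with $\Theta\approx1.6952$ from an
approximate solution, and he left open whether an exact solution exists. We
answer this question and find the best possible factor.

\begin{theorem}\label{T:main}
A $\Theta$-certificate exists if and only if $\Theta\ge\frac43$. In
particular, Purbhoo's conditions have no solution for non-adjacent edges.

Furthermore, let $m>0$, put
\begin{equation}\label{weights}
\begin{aligned}
t_{ab|cd}&=12m^2,\\
t_{ab|c|d}=t_{cd|a|b}&=4m,\\
t_{abc|d}=t_{abd|c}=t_{acd|b}=t_{bcd|a}&=m,\\
t_{ac|b|d}=t_{ad|b|c}=t_{bc|a|d}=t_{bd|a|c}&=1,
\end{aligned}
\end{equation}
and put $t_\pi=0$ for the other four partitions. Then $P_t(A(z))$ is stable
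for every pencil, the homogenization of $F_t$ to any degree $n\ge3$ is
Lorentzian, and
\begin{equation}\label{ratio}
\rho(t)=\frac{4(3m^2+3m+1)}{(3m+2)^2}\longrightarrow\frac43
\qquad\text{as }m\to\infty .
\end{equation}
\end{theorem}

Already $m=1$ gives $\rho(t)=\frac{28}{25}$. The second part of the theorem
does not depend on the form of the certificate. It shows that no bound below
$\frac43$ follows from the non-negativity of $t$, the stability of $P_t$ and
the Lorentzian property of $F_t$, even when all three are used together.

\begin{remark}
The theorem does not decide the conjecture itself. The weights
\eqref{weights} do not come from a graph, since in a graph the empty forest
gives $t_{a|b|c|d}>0$. The existence of a $\frac43$-certificate is the easy
half of the theorem, and with Purbhoo's stability result it gives
$\rho(t)\le\frac43$ for every graph. Our main concern is the converse.
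\end{remark}

\begin{remark}
Nothing is gained by relaxing the bounds on $p_0$, $p_e$ and $p_f$ in (I) by
constant factors as well. Multiplying $\Psi$, $y_e$ and $y_f$ by positive
constants preserves (II) and moves the product of all four factors to the
bound on $p_{ef}$.
\end{remark}

We briefly describe the argument, which occupies Sections \ref{S:pf} and
\ref{S:lemmas}. A certificate bounds $\rho(t)$ for all non-negative weights
with $P_t$ stable, whether or not they come from a graph. The main task is
therefore to prove stability for \eqref{weights}, and we do this in two steps.
\begin{description}
\item[Step 1] The weights are invariant under the transpositions $(a\,b)$ and
$(c\,d)$. This reduces the problem from all $4\times4$ matrices to block
diagonal ones, with blocks of sizes $2$, $1$ and $1$.
\item[Step 2] A partial inversion of the $2\times2$ block turns the remaining
cubic polynomial into a quadratic one. An explicit sum of squares shows that
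its homogenization has only one positive eigenvalue.
\end{description}

\begin{open}
Find a property of the weights $t_\pi$ of graphs that implies $\rho(t)\le1$.
By Theorem \ref{T:main}, it cannot be a consequence of the three properties
above.
\end{open}

\section{Proof of Theorem \ref{T:main}}\label{S:pf}

In this section we derive the theorem from Lemmas \ref{L:block} and
\ref{L:lorentz} and the reduction in Lemma \ref{L:sym}. All three are proved
in Section \ref{S:lemmas}.

For a complex square matrix $B$, let $\Im B:=(B-B^*)/2i$. Let $\cH_n$ be the
set of $n\times n$ matrices for which $\Im B$ is positive definite. This set
is open and convex, and $\cH_1$ is the upper half-plane. A \emph{minor
polynomial} is a complex linear combination of the minors of a matrix,
including the empty minor $1$.

Let $N_\pi$ be the matrix whose columns are the indicator vectors of the
blocks of $\pi$, so that $A[\pi]=N_\pi^TAN_\pi$. Let $R$ be the orthogonal
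matrix with columns
\[
r_1=\tfrac12(1,1,1,1),\quad r_2=\tfrac12(1,1,-1,-1),\quad
r_3=\tfrac1{\sqrt2}(1,-1,0,0),\quad r_4=\tfrac1{\sqrt2}(0,0,1,-1),
\]
where the coordinates are in the order $a,b,c,d$. For a pencil with
$A_i=v_iv_i^*$, the Cauchy--Binet formula gives
\begin{equation}\label{gram}
D_\pi(A(z))=\sum_{J\subseteq\{1,\dots,k\}}
\operatorname{Gram}\bigl(N_\pi^Tv_i:i\in J\bigr)\prod_{i\in J}z_i ,
\end{equation}
where $\operatorname{Gram}$ denotes the Gram determinant. This polynomial is
multiaffine, has non-negative coefficients, and has degree at most $4$.

We first construct a certificate. Take $A(z)=z_1r_3r_3^T+z_2r_4r_4^T$ and let
$\Psi$ be the substitution $z_1=y_e$, $z_2=y_f$. Then (II) is clear. The
vectors $\sqrt2N_\pi^Tr_3$ and $\sqrt2N_\pi^Tr_4$ are the signed incidence
vectors of $e$ and $f$ in $K_4/\pi$. Hence \eqref{gram} gives $p_0=1$,
$p_e=\beta_\pi$, $p_f=\gamma_\pi$ and $p_{ef}\ge0$. If $\alpha_\pi=1$, then
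$e$ and $f$ are not loops in $K_4/\pi$ and have either no endpoint or one
endpoint in common, so $p_{ef}$ equals $1$ or $\frac34$. Thus (I) holds for
every $\Theta\ge\frac43$.

From now on, $t$ is given by \eqref{weights}. From \eqref{Z} we find
\begin{equation}\label{Zvalues}
Z=12m^2+12m+4,\qquad Z_e=Z_f=6m+4,\qquad Z_{ef}=4,
\end{equation}
which proves \eqref{ratio}. The Lorentzian property is Lemma \ref{L:lorentz}.

To prove stability, define
\begin{equation}\label{Q}
Q(B):=P_t(RBR^T)=\sum_\pi t_\pi\det(I+BK_\pi),
\qquad K_\pi:=R^TN_\pi N_\pi^TR .
\end{equation}
This is a minor polynomial, again by Cauchy--Binet. The transposition $(a\,b)$
preserves $t$, changes the sign of $r_3$ and fixes the other $r_j$. Hence $Q$
is unchanged when the third row and the third column of $B$ are both
multiplied by $-1$. Using $(c\,d)$, we see that the same holds for the fourth
row and column.

Lemma \ref{L:block} states that $Q(M\oplus x\oplus y)\ne0$ for $M\in\cH_2$
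and $x,y\in\cH_1$. Applying Lemma \ref{L:sym} with $n=3$ and $y$ fixed, we get
$Q(C\oplus y)\ne0$ for all $C\in\cH_3$. A second application, with $n=4$,
shows that $Q$ has no zero in $\cH_4$. Since $R$ is real and orthogonal,
neither has $P_t$. If $A(z)$ is a pencil, all $\Im z_j>0$ and $\varepsilon>0$,
then $A(z)+i\varepsilon I\in\cH_4$. Thus $P_t(A(z)+i\varepsilon I)$ is stable,
and letting $\varepsilon\to0$, Hurwitz's theorem shows that $P_t(A(z))$ is
stable.

Finally, suppose that $(A(z),\Psi)$ is a $\Theta$-certificate. By
\eqref{gram}, condition (II) applies to $P_t(A(z))$. Hence
\[
\Psi P_t(A(z))=q_0+q_ey_e+q_fy_f+q_{ef}y_ey_f
\]
is stable, and summing (I) with the weights $t_\pi$ gives
\begin{equation}\label{qbounds}
q_0\ge Z,\qquad 0\le q_e\le Z_e,\qquad 0\le q_f\le Z_f,\qquad
q_{ef}\ge Z_{ef}/\Theta .
\end{equation}
This polynomial vanishes at $y_e=i$, $y_f=-(q_0+iq_e)/(q_f+iq_{ef})$, where
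$\Im y_f$ has the sign of $q_0q_{ef}-q_eq_f$. Stability therefore forces
$q_0q_{ef}\le q_eq_f$, and \eqref{qbounds} yields $\rho(t)\le\Theta$. Letting
$m\to\infty$ in \eqref{ratio}, we obtain $\Theta\ge\frac43$.
\qed

\section{Lemmas}\label{S:lemmas}

We shall use two standard facts about a matrix $B\in\cH_n$, $n\ge2$. Write
\[
B=\begin{pmatrix}B'&u\\ v&B_{nn}\end{pmatrix},
\qquad B'':=B'-uv/B_{nn}.
\]
\begin{enumerate}
\item[(i)] We have $B_{nn}\in\cH_1$ and $B',B''\in\cH_{n-1}$. For the Schur
complement $B''$, extend a non-zero vector $\xi$ to $\hat\xi$ so that
$(B\hat\xi)_n=0$. Then $\xi^*B''\xi=\hat\xi^*B\hat\xi$ has positive imaginary
part.
\item[(ii)] A minor of $B$ that uses both the last row and the last column
equals $B_{nn}$ times the corresponding minor of $B''$.
\end{enumerate}

The first lemma is a matrix variant of the Lieb--Sokal lemma \cite{LS}. It is
also close to the minor lift of \cite{BKSSS}, which passes from diagonal
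matrices to symmetric ones.

\begin{lemma}\label{L:sym}
Let $Q$ be a minor polynomial on $n\times n$ matrices that is unchanged when
the last row and the last column are both multiplied by $-1$. If
$Q(C\oplus z)\ne0$ for all $C\in\cH_{n-1}$ and $z\in\cH_1$, then $Q$ has no
zero in $\cH_n$.
\end{lemma}

\begin{proof}
Averaging over the sign change removes every minor that uses exactly one of
the last row and the last column. By (ii), there are thus minor polynomials
$p$ and $r$ such that
\[
Q(B)=p(B')+B_{nn}\,r(B'').
\]
The hypothesis says that $p(C)+zr(C)\ne0$ for $C\in\cH_{n-1}$ and $z\in\cH_1$.
If $r\equiv0$, we are done. Otherwise Hurwitz's theorem shows that
$r=\lim_{s\to\infty}(p+isr)/(is)$ has no zero in $\cH_{n-1}$, and the
hypothesis then gives $\Im(p/r)\ge0$ there.

Fix $B\in\cH_n$ and let
\[
\varphi(z):=(B_{nn}+z)\;r\Bigl(B'-\frac{uv}{B_{nn}+z}\Bigr).
\]
Since $uv$ has rank at most one, each minor of $B'-\lambda uv$ is affine in
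$\lambda$. Hence $\varphi(z)=\varphi(0)+z\,r(B')$. If $\Im z\ge0$, then adding
$z$ to $B_{nn}$ keeps $B$ in $\cH_n$, so $\varphi(z)\ne0$ by (i). It follows
that $\Im\bigl(\varphi(0)/r(B')\bigr)>0$. Consequently,
\[
\Im\frac{Q(B)}{r(B')}=\Im\frac{p(B')}{r(B')}+\Im\frac{\varphi(0)}{r(B')}>0 .
\qedhere
\]
\end{proof}

For a $2\times2$ matrix $M$ we use the notation
\[
[c_0;c_1,c_2,c_3;c_4](M):=
c_0+c_1M_{11}+c_2M_{22}+c_3(M_{12}+M_{21})+c_4\det M .
\]
The next lemma describes the effect of a shifted principal pivot transform.

\begin{lemma}\label{L:pivot}
Let $M\in\cH_2$ and $\mu:=M_{11}+\frac34$, and define
\[
Y:=\frac1\mu\begin{pmatrix}-1&M_{12}\\
M_{21}&\mu M_{22}-M_{12}M_{21}\end{pmatrix}.
\]
Then $Y\in\cH_2$, and for all complex $c_0,\dots,c_4$,
\begin{equation}\label{pivot}
[c_0;c_1,c_2,c_3;c_4](M)
=\mu\cdot\bigl[c_1;\ \tfrac34c_1-c_0,\ c_4,\ c_3;\ \tfrac34c_4-c_2\bigr](Y).
\end{equation}
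\end{lemma}

\begin{proof}
Let $\widetilde M\in\cH_2$ be $M$ with $M_{11}$ replaced by $\mu$. For any
$(\eta_1,\xi_2)\ne0$ there are $\xi_1$ and $\eta_2$ with
$\widetilde M\xi=\eta$. Then $\xi\ne0$, and $Y$ maps $(\eta_1,\xi_2)$ to
$(-\xi_1,\eta_2)$. Since
\[
\Im(-\bar\eta_1\xi_1+\bar\xi_2\eta_2)
=\Im(\bar\xi_1\eta_1+\bar\xi_2\eta_2)=\Im(\xi^*\widetilde M\xi)>0,
\]
we have $Y\in\cH_2$. The identity \eqref{pivot} follows from
$\mu Y_{11}=-1$, $\mu Y_{22}=\det M+\frac34M_{22}$ and $\mu\det Y=-M_{22}$.
\end{proof}

\begin{lemma}\label{L:block}
Let $Q$ be given by \eqref{weights} and \eqref{Q}. Then
$Q(M\oplus x\oplus y)\ne0$ for all $M\in\cH_2$ and $x,y\in\cH_1$.
\end{lemma}

\begin{proof}
We compute the polynomial, make it quadratic, and examine its signature.

\medskip\noindent
\textbf{(a)} \emph{The polynomial.}
The $(j,k)$ entry of $K_\pi$ is $\sum_{U\in\pi}r_j(U)r_k(U)$, where $r_j(U)$
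is the sum of the coordinates of $r_j$ in the block $U$. With $s:=1/\sqrt8$,
this gives
\begin{gather*}
K_{ab|cd}=\operatorname{diag}(2,2,0,0),\qquad
K_{cd|a|b}=\begin{pmatrix}3/2&-1/2\\-1/2&3/2\end{pmatrix}\oplus1\oplus0,\\
K_{acd|b}=\begin{pmatrix}5/2&-1/2&2s\\-1/2&1/2&-2s\\2s&-2s&1\end{pmatrix}
\oplus0,\qquad
K_{ac|b|d}=\begin{pmatrix}3/2&0&s&s\\0&1/2&-s&s\\s&-s&1&1/2\\s&s&1/2&1
\end{pmatrix}.
\end{gather*}
For $B=M\oplus x\oplus y$, expanding in minors gives the following values of
$\det(I+BK_\pi)$, with all brackets evaluated at $M$:
\begin{align*}
ab|cd:\quad&[1;2,2,0;4],\\
cd|a|b:\quad&(1+x)\,[1;\tfrac32,\tfrac32,-\tfrac12;2],\\
acd|b:\quad&[1;\tfrac52,\tfrac12,-\tfrac12;1]+x\,[1;2,0,0;0],\\
ac|b|d:\quad&[1;\tfrac32,\tfrac12,0;\tfrac34]
+x\,[1;\tfrac{11}8,\tfrac38,\tfrac18;\tfrac12]
+y\,[1;\tfrac{11}8,\tfrac38,-\tfrac18;\tfrac12]
+xy\,[\tfrac34;1,0,0;0].
\end{align*}
Applying $(a\,b)$ or $(c\,d)$ to $\pi$ does not change these expressions.
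Applying $(a\,c)(b\,d)$ interchanges $x$ and $y$ and changes the sign of
$c_3$. This accounts for every partition in \eqref{weights}, and we obtain
\begin{equation}\label{Qblock}
\begin{split}
Q(M\oplus x\oplus y)={}&
[12m^2+12m+4;\ 24m^2+22m+6,\ 24m^2+14m+2,\ 0;\\
&\hspace{16em}48m^2+20m+3]\\
&+x\,[6m+4;\ 10m+\tfrac{11}2,\ 6m+\tfrac32,\ \tfrac12-2m;\ 8m+2]\\
&+y\,[6m+4;\ 10m+\tfrac{11}2,\ 6m+\tfrac32,\ 2m-\tfrac12;\ 8m+2]\\
&+xy\,[3;4,0,0;0].
\end{split}
\end{equation}

\medskip\noindent
\textbf{(b)} \emph{Reduction to a quadratic.}
Put $\sigma:=x+y$ and $\delta:=x-y$. By Lemma \ref{L:pivot}, the expression
\eqref{Qblock} equals $\mu\,h(Y,x,y)$, where $\mu\ne0$, $Y\in\cH_2$ and
$h:=[C_0;C_1,C_2,C_3;\kappa](Y)$, with
\begin{align*}
C_0&=24m^2+22m+6+(10m+\tfrac{11}2)\sigma+\sigma^2-\delta^2,\\
C_1&=6m^2+\tfrac92m+\tfrac12+(\tfrac32m+\tfrac18)\sigma,\\
C_2&=48m^2+20m+3+(8m+2)\sigma,\\
C_3&=(\tfrac12-2m)\delta,\\
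\kappa&=12m^2+m+\tfrac14 .
\end{align*}
Thus $h$ has total degree two in $x$, $y$ and the entries of $Y$. Completing
the determinant gives
\begin{equation}\label{complete}
\kappa h=\det\left(\kappa Y+
\begin{pmatrix}C_2&-C_3\\-C_3&C_1\end{pmatrix}\right)-\Delta,
\end{equation}
where
\begin{equation}\label{sos}
\begin{split}
\Delta&:=C_1C_2-C_3^2-\kappa C_0\\
&=3m\sigma^2+(8m^2+12m)\sigma+(8m^2+3m)\delta^2+48m^3+32m^2+12m\\
&=3m\bigl(\sigma+2+\tfrac43m\bigr)^2
+m(8m+3)\bigl(\delta^2+\tfrac{16}3m\bigr).
\end{split}
\end{equation}

\medskip\noindent
\textbf{(c)} \emph{The signature.}
We finish with the classical argument for hyperbolic quadratic forms, cf.\
\cite{Ga}. Let $H(Y,x,y,w)$ be the homogenization of $h$ to degree two. It is
a real quadratic form on the space $V$ of all $(Y,x,y,w)$ with $Y$ Hermitian
and $x,y,w$ real. The determinant has signature $(1,3)$ on Hermitian
$2\times2$ matrices, and the homogenization of $\Delta$ is positive
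semidefinite by \eqref{sos}. Hence \eqref{complete} shows that $H$ is not
positive definite on any two-dimensional subspace of $V$. Moreover,
\begin{equation}\label{top}
H(Y,x,y,0)=\kappa\det Y+x\tr(L_+Y)+y\tr(L_-Y)+4xy,
\end{equation}
where the matrices
\[
L_\pm:=\begin{pmatrix}\frac32m+\frac18&\pm(\frac12-2m)\\[2pt]
\pm(\frac12-2m)&8m+2\end{pmatrix}
\]
have determinant $8m^2+6m$ and are therefore positive definite.

Now let $Y\in\cH_2$ and $x,y\in\cH_1$. Write $(Y,x,y,1)=u+iv$ with $u,v\in V$,
so that $v=(\Im Y,\Im x,\Im y,0)$. Every term of \eqref{top} is positive at
$v$, so $H(v)>0$. If $\langle\cdot,\cdot\rangle$ denotes the bilinear form of
$H$, then
\[
h(Y,x,y)=H(u)-H(v)+2i\langle u,v\rangle .
\]
If this were zero, then $\langle u,v\rangle=0$ and $H(u)=H(v)>0$. The vectors
$u$ and $v$ would span a plane on which $H$ is positive definite, which is
impossible.
\end{proof}

\begin{lemma}\label{L:lorentz}
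For the weights \eqref{weights}, the homogenization of $F_t$ to any degree
$n\ge3$ is Lorentzian.
\end{lemma}

\begin{proof}
No partition in \eqref{weights} has four blocks, so $F_t=Z+F_1+F_2$, with
$F_j$ homogeneous of degree $j$. Put
\[
x:=y_{ab}+y_{cd},\qquad u:=y_{ac}+y_{bd},\qquad v:=y_{ad}+y_{bc}.
\]
The coefficient of $y_{ij}$ is the total weight of the partitions that
separate $i$ from $j$. The coefficient of $y_gy_{g'}$ is the sum of
$t_{ij|k|l}$ over the edges $ij$ that extend $\{g,g'\}$ to a spanning tree of
$K_4$. Hence
\begin{align*}
F_1&=(6m+4)x+(12m^2+10m+3)(u+v),\\
F_2&=4y_{ab}y_{cd}+(8m+2)(y_{ac}y_{bd}+y_{ad}y_{bc})+(4m+2)(xu+xv+uv).
\end{align*}
With $\xi:=x+(2m+1)(u+v)$ and $\eta:=(2m+\frac12)(u+v)$, this becomes
\[
F_1=(6m+4)\xi-2\eta,\qquad F_2=\xi^2-\eta^2-T,
\]
where $T$ is the positive semidefinite form
\[
T:=(y_{ab}-y_{cd})^2+\tfrac14(u-v)^2
+(2m+\tfrac12)\bigl((y_{ac}-y_{bd})^2+(y_{ad}-y_{bc})^2\bigr).
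\]

The support of $w^nZ+w^{n-1}F_1+w^{n-2}F_2$ corresponds to all subsets of at
most two of the six edges. These are the independent sets of a uniform
matroid, so the support is M-convex. A derivative of order $n-2$ that involves
some $y_g$ is $w$ times a linear form, and so has at most one positive
eigenvalue. With $W:=(n-1)w$, the remaining derivative $\partial_w^{n-2}$
equals $(n-2)!$ times
\[
\frac{nZ}{2(n-1)}W^2+WF_1+F_2
=\bigl(\xi+(3m+2)W\bigr)^2-(\eta+W)^2-T-\lambda W^2,
\]
where, by \eqref{Zvalues} and $n\ge3$,
\[
\lambda:=(3m+2)^2-1-\frac{nZ}{2(n-1)}\ge9m^2+12m+3-\tfrac34Z=3m>0 .
\]
Thus this form also has at most one positive eigenvalue.
\end{proof}

\end{document}
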